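\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator*{\holim}{holim}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{K^{\mathrm{def}}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}

\title[A rotation proof of excision]{A rotation proof of excision for deformation $K$--theory of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The deformation $K$--theory of a discrete group is the $K$--theory spectrum of its topological category of finite dimensional representations. Ramras proved that it carries a free product of two finitely generated groups to a homotopy pullback. We deduce this theorem from a single explicit homotopy, adapted from Cuntz's work on free products of $C^*$--algebras. The proof treats the unitary and general linear theories together and does not use the group completion theorem. It applies to arbitrary discrete groups, and also to products amalgamated over a common retract.
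\end{abstract}

\maketitle

\section{Introduction}

The finite dimensional representations of a discrete group $G$ are the objects of a topological category $\mcR(G)$, which is permutative under block sum. The $K$--theory spectrum $\K(G)$ of this category is called the deformation $K$--theory of $G$. The invariant is due to Carlsson~\cite{Carlsson}, and this model for it to Lawson~\cite[Chapter 6]{Lawson-thesis}. It has a unitary and a general linear version, and one notation and one proof will serve for both.

An amalgamated product $G*_C H$ \emph{satisfies excision} if the map
\[
\phi\colon \K(G*_C H)\longrightarrow \holim\big(\K(G)\longrightarrow \K(C)\longleftarrow \K(H)\big)
\]
given by restriction of representations is a weak equivalence. Ramras showed that free products of finitely generated groups have this property~\cite[Theorem 5.5]{Ramras-excision}. We give a short proof of his theorem, which has no need of finite generation.

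\medskip
\noindent{\bf Theorem \ref{main}.}
{\sl For any discrete groups $G$ and $H$, the square of restriction maps
\[
\xymatrix{\K(G*H)\ar[r]\ar[d] & \K(G)\ar[d]\\ \K(H)\ar[r] & \K(\{1\})}
\]
is homotopy cartesian, in both the unitary and the general linear theory.}
\medskip

The proof in~\cite{Ramras-excision} works with explicit models for the zeroth spaces. Starting from the McDuff--Segal group completion theorem~\cite{McDuff-Segal}, it identifies the group completions of certain monoids with mapping telescopes, by showing that these telescopes have abelian fundamental groups. It then filters the four monoids of representations compatibly by submonoids to which this result applies. The last step uses the fact that a real algebraic variety has finitely many components, and this is where finite generation enters.

The later results closest to our subject also rest on the telescope model. These are Ramras's excision theorem for connected sums of surfaces~\cite{Ramras-moduli} and his description of the deformation $K$--groups by spherical families of representations~\cite{Ramras-completion}. For free groups there is a separate calculation by Lawson~\cite[Section 5]{Lawson-Bott}. Excision does not hold for all amalgams: it fails in degree zero for connected sums of Riemann surfaces~\cite{Ramras-surface}.

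Our approach needs no model for the zeroth space. A representation of $G*H$ is a pair $(\alpha,\beta)$ of representations of $G$ and $H$ on the same space $V$. Write $1$ for the trivial representation on $V$. If we rotate the action of $H$ on $V\oplus V$ through a right angle and leave the action of $G$ alone, we obtain a path
\[
\text{from}\quad (\alpha,1)\oplus(1,\beta)\quad\text{to}\quad(\alpha,\beta)\oplus(1,1).
\]
This path is compatible with isomorphisms and with block sums. It therefore gives an identity in $K$--theory, which expresses every class for $G*H$ in terms of its restrictions to $G$ and $H$. The theorem follows from that identity.

The rotation is Cuntz's. He used it to compute the $K$--groups of a free product of $C^*$--algebras that retract onto the amalgamated subalgebra~\cite{Cuntz}, and Corti\~nas and Thom carried the argument over to bivariant algebraic $K$--theory~\cite[Section 7.1]{CT}. Our contribution is the observation that it is a homotopy through symmetric monoidal endofunctors of $\mcR(G*H)$, and so proves excision for deformation $K$--theory directly. We do not know of an earlier proof of Ramras's theorem along these lines. Free products also appear in Bunke's recent study~\cite{Bunke} of group completed representation spaces of $C^*$--algebras and their relation to $E$--theory.

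Section~\ref{sec:def} recalls the construction of $\K(G)$, and Section~\ref{sec:sums} verifies three standard formal properties of that construction. Section~\ref{sec:excision} contains the rotation, the proof of the theorem, and the extension to common retracts. No result of~\cite{Ramras-excision} is used.

\section{Deformation $K$--theory}\label{sec:def}

This section fixes definitions. We work with compactly generated spaces, and $L(n)$ denotes either $U(n)$ for all $n$ or $GL_n(\bbC)$ for all $n$.

\begin{definition}
For a discrete group $G$, give $\Hom(G,L(n))$ the topology of pointwise convergence. The topological category $\mcR(G)$ has
\[
\mathrm{Ob}=\coprod_{n\geq 0}\Hom(G,L(n)),\qquad
\mathrm{Mor}=\coprod_{n\geq 0}L(n)\times\Hom(G,L(n)).
\]
Here $(A,\rho)$ is a morphism $\rho\to A\rho A^{-1}$, and morphisms compose by matrix multiplication.
\end{definition}

Block sum makes $\mcR(G)$ permutative. The unit $0$ is the zero dimensional representation, and the symmetry $c$ is given by the permutation matrices that exchange two blocks. A homomorphism $f\colon G\to H$ induces a functor $f^*\colon\mcR(H)\to\mcR(G)$, sending $(A,\rho)$ to $(A,\rho f)$, which preserves this structure strictly.

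We next recall the $K$--theory of a topological permutative category $\mcC$, following Segal~\cite[Section 2]{Segal} and May~\cite{May}. We will need it only for the categories $\mcR(G)$ and their finite products. For the based set $\mathbf p=\{0,1,\dots,p\}$, an object of the category $\overline{\mcC}(\mathbf p)$ consists of objects $x_S$ of $\mcC$ for $S\subset\{1,\dots,p\}$, with $x_\emptyset=0$, and isomorphisms
\[
a_{S,T}\colon x_{S\cup T}\longrightarrow x_S\oplus x_T\qquad (S\cap T=\emptyset).
\]
These must be identities when $S$ or $T$ is empty, and must satisfy
\begin{equation}\label{eq:a}
a_{T,S}=c\,a_{S,T},\qquad (a_{S,T}\oplus 1)\,a_{S\cup T,U}=(1\oplus a_{T,U})\,a_{S,T\cup U}.
\end{equation}
A morphism is a family of morphisms $u_S\colon x_S\to x'_S$ commuting with the $a_{S,T}$, with $u_\emptyset=1$. Objects and morphisms are topologized as subspaces of products, and maps of based sets act by taking preimages of subsets.

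The classifying spaces $|\overline{\mcC}(\mathbf p)|$ form a special $\Gamma$--space, and $K(\mcC)$ is the associated connective $\Omega$--spectrum~\cite[Proposition 1.4]{Segal}. Its first space is the realization
\[
D\mcC=\big|\,[p]\mapsto|\overline{\mcC}(\mathbf p)|\,\big|,
\]
based at the vertex given by the unique object of $\overline{\mcC}(\mathbf 0)$. Thus the groups $K_k(\mcC)=\pi_kK(\mcC)$ vanish for $k<0$, and naturally
\begin{equation}\label{eq:K}
K_k(\mcC)=\pi_{k+1}D\mcC\qquad(k\geq 0).
\end{equation}
We will use that realization commutes with finite products. (For Segal's thickened realization this holds up to homotopy equivalence~\cite[Appendix A]{Segal}, which is enough below.)

\begin{definition}
The deformation $K$--theory of $G$ is $\K(G)=K(\mcR(G))$. We write $\K_k(G)$ for its homotopy groups, and also write $f^*$ for the map that a homomorphism $f$ induces on them.
\end{definition}

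This is the spectrum considered in~\cite{Ramras-excision}.

\section{Sums and homotopies of functors}\label{sec:sums}

The material in this section is standard; for discrete categories, the functoriality in Lemma~\ref{formal}(a) can be found in~\cite[Section 3]{Mandell}. We include the proofs, which are short.

\begin{definition}\label{monoidal}
A \emph{monoidal functor} $\mcC\to\mcD$ is a continuous functor $F$ with $F(0)=0$, together with a continuous natural isomorphism
\[
\lambda_{x,y}\colon F(x\oplus y)\longrightarrow Fx\oplus Fy
\]
that is the identity when $x$ or $y$ is $0$ and satisfies
\begin{equation}\label{eq:lambda}
\lambda_{y,x}\,F(c)=c\,\lambda_{x,y},\qquad
(\lambda_{x,y}\oplus 1)\,\lambda_{x\oplus y,z}=(1\oplus\lambda_{y,z})\,\lambda_{x,y\oplus z}.
\end{equation}
A \emph{homotopy} is a family $(F_t,\lambda_t)$ of monoidal functors, indexed by a closed interval, for which $F_t$ and $\lambda_t$ are jointly continuous in $t$ and their arguments.
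\end{definition}

The composite of $(F,\lambda)$ and $(F',\lambda')$ is $(F'F,\lambda'\circ F'\lambda)$. The functors $f^*$ are monoidal with $\lambda=1$. The sum functor $\mu\colon\mcD\times\mcD\to\mcD$, $\mu(x,x')=x\oplus x'$, is monoidal by means of the shuffle
\begin{equation}\label{eq:shuffle}
1\oplus c\oplus 1\colon x\oplus y\oplus x'\oplus y'\longrightarrow x\oplus x'\oplus y\oplus y',
\end{equation}
since the two sides of each equation in \eqref{eq:lambda} are then the same permutation of the summands. The \emph{sum} of monoidal functors $F,F'\colon\mcC\to\mcD$ is the monoidal functor $F\oplus F'=\mu\circ(F,F')$.

\begin{lemma}\label{formal}
Let $k$ be an integer.
\begin{enumerate}
\item[(a)] Monoidal functors $F\colon\mcC\to\mcD$ induce homomorphisms $F_*\colon K_k(\mcC)\to K_k(\mcD)$, compatibly with composition. When $\lambda=1$ these are the usual induced maps.
\item[(b)] Homotopic monoidal functors induce the same homomorphism.
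\item[(c)] $(F\oplus F')_*=F_*+F'_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $k\geq 0$ and use \eqref{eq:K}. Define $\overline{\mcC}(\mathbf p)\to\overline{\mcD}(\mathbf p)$ by
\[
(x_S,\,a_{S,T})\longmapsto\big(Fx_S,\ \lambda_{x_S,x_T}\circ F(a_{S,T})\big),\qquad (u_S)\longmapsto(Fu_S).
\]
The conditions \eqref{eq:a} are preserved, by \eqref{eq:lambda} and the naturality of $\lambda$. The formula is continuous, natural in $\mathbf p$, and compatible with composition. It therefore gives a based map $D\mcC\to D\mcD$, functorially in $F$, which proves (a). Applied to a family $(F_t,\lambda_t)$, it gives a based homotopy, which proves (b).

For (c), note that $\overline{\mcD\times\mcD}(\mathbf p)=\overline{\mcD}(\mathbf p)\times\overline{\mcD}(\mathbf p)$. Hence the projections identify $K_k(\mcD\times\mcD)$ with $K_k(\mcD)\oplus K_k(\mcD)$, and $(F,F')_*$ with $(F_*,F'_*)$. The functors $x\mapsto(x,0)$ and $x\mapsto(0,x)$ induce the inclusions of the two summands. The composite of either with $\mu$ is the identity monoidal functor. So the homomorphism $\mu_*$ is addition, and (c) follows.
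\end{proof}

\section{Excision for free products}\label{sec:excision}

Let $P=G*H$ and $C=\{1\}$. We name the inclusions
\[
i_G\colon G\to P,\qquad j_G\colon C\to G,\qquad j\colon C\to P,
\]
and the retractions
\[
p_G\colon P\to G,\qquad r_G\colon G\to C,\qquad r\colon P\to C,
\]
where $p_G$ kills $H$. The maps $i_H$, $j_H$, $p_H$, $r_H$ are defined in the same way. We have
\begin{equation}\label{eq:rel}
p_Gi_G=\id,\qquad p_Hi_G=j_Hr_G,\qquad ri_G=r_G,\qquad r_Gj_G=\id,
\end{equation}
and likewise with $G$ and $H$ exchanged. Finally, define endomorphisms of $P$ by
\[
e_G=i_Gp_G,\qquad e_H=i_Hp_H,\qquad e=jr.
\]

\begin{proposition}\label{rotation}
The monoidal endofunctors $e_G^*\oplus e_H^*$ and $\id\oplus e^*$ of $\mcR(P)$ are homotopic. Consequently, every $x\in\K_k(P)$ satisfies
\begin{equation}\label{eq:key}
x=p_G^*i_G^*x+p_H^*i_H^*x-r^*j^*x.
\end{equation}
\end{proposition}

\begin{proof}
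For $0\leq t\leq\pi/2$, let
\[
R_t=R_{t,n}=\begin{bmatrix}(\cos t)I_n&-(\sin t)I_n\\ (\sin t)I_n&(\cos t)I_n\end{bmatrix}\in L(2n).
\]
Let $s$ be the matrix of the shuffle \eqref{eq:shuffle}, namely $(v,w,v',w')\mapsto(v,v',w,w')$ for $v,v'\in\bbC^n$ and $w,w'\in\bbC^m$. For $A,A'\in L(n)$ and $B,B'\in L(m)$, we have:
\begin{enumerate}
\item[(i)] $R_t$ commutes with $A\oplus A$;
\item[(ii)] $R_0=I_{2n}$, and $R_{\pi/2}(A\oplus A')R_{\pi/2}^{-1}=A'\oplus A$;
\item[(iii)] $s(A\oplus B\oplus A'\oplus B')s^{-1}=A\oplus A'\oplus B\oplus B'$;
\item[(iv)] $sR_{t,n+m}s^{-1}=R_{t,n}\oplus R_{t,m}$.
\end{enumerate}

Given $\rho\colon P\to L(n)$, the universal property of the free product defines a homomorphism $\Phi_t\rho\colon P\to L(2n)$ by
\begin{equation}\label{eq:Phi}
\begin{aligned}
(\Phi_t\rho)(g)&=\rho(g)\oplus I_n &&(g\in G),\\
(\Phi_t\rho)(h)&=R_t\big(I_n\oplus\rho(h)\big)R_t^{-1} &&(h\in H).
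\end{aligned}
\end{equation}
Its value on a fixed element of $P$ is a finite product of such matrices, so $\Phi_t\rho$ is jointly continuous in $(t,\rho)$.

By (i), the matrix $A\oplus A$ conjugates $\Phi_t\rho$ to $\Phi_t(A\rho A^{-1})$. Hence $\Phi_t$ becomes a functor on setting $\Phi_t(A,\rho)=(A\oplus A,\Phi_t\rho)$. The matrix $s$ conjugates $\Phi_t(\rho\oplus\psi)$ to $\Phi_t\rho\oplus\Phi_t\psi$: on $G$ this is (iii), and on $H$ it follows from (iii) and (iv). So we may take $\lambda=s$ for every $t$.

By (ii), we have $\Phi_0\rho=\rho e_G\oplus\rho e_H$ and $\Phi_{\pi/2}\rho=\rho\oplus\rho e$. The sums $e_G^*\oplus e_H^*$ and $\id\oplus e^*$ also act on morphisms by $A\mapsto A\oplus A$ and have $\lambda=s$. Therefore
\[
(\Phi_0,s)=e_G^*\oplus e_H^*,\qquad(\Phi_{\pi/2},s)=\id\oplus e^*.
\]
The naturality of $\lambda$ and the conditions on $\lambda$ in Definition~\ref{monoidal} are equations between matrices that do not involve $t$. They hold at $t=0$, and hence for all $t$. Thus $(\Phi_t,s)$ is the required homotopy.

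Lemma~\ref{formal} now gives $e_G^*x+e_H^*x=x+e^*x$, which is \eqref{eq:key}.
\end{proof}

\begin{theorem}\label{main}
For any discrete groups $G$ and $H$, the square of restriction maps
\[
\xymatrix{\K(G*H)\ar[r]^-{i_G^*}\ar[d]_{i_H^*} & \K(G)\ar[d]^{j_G^*}\\ \K(H)\ar[r]^-{j_H^*} & \K(\{1\})}
\]
is homotopy cartesian, in both the unitary and the general linear theory.
\end{theorem}

\begin{proof}
We first show that for every $k\in\bbZ$ the sequence
\begin{equation}\label{eq:ses}
0\to\K_k(P)\xrightarrow{(i_G^*,\,i_H^*)}\K_k(G)\oplus\K_k(H)\xrightarrow{j_G^*-j_H^*}\K_k(C)\to 0
\end{equation}
is exact. The composite is zero because $i_Gj_G=j=i_Hj_H$, and the second map is onto because $j_G^*r_G^*=\id$. If $i_G^*x=0$ and $i_H^*x=0$, then also $j^*x=0$, and $x=0$ by \eqref{eq:key}. Finally, suppose that $j_G^*y=j_H^*z=w$, and put
\[
x=p_G^*y+p_H^*z-r^*w.
\]
By \eqref{eq:rel}, $i_G^*x=y+r_G^*j_H^*z-r_G^*w=y$. Symmetrically, $i_H^*x=z$. This proves exactness.

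Now let $E$ be the homotopy pullback of $\K(G)\to\K(C)\leftarrow\K(H)$. Since $j_G^*-j_H^*$ is onto in every degree, the Mayer--Vietoris sequence of $E$ identifies $\pi_kE$ with the kernel of $j_G^*-j_H^*$. Under this identification, $\phi\colon\K(P)\to E$ induces $(i_G^*,i_H^*)$. By \eqref{eq:ses}, this is an isomorphism for all $k$.
\end{proof}

\begin{remark}
Because $R_t$ is a real orthogonal matrix, the proof also applies when $L(n)$ is $O(n)$, $Sp(n)$ or $GL_n(\mathbb R)$.
\end{remark}

As in Cuntz's theorem, the trivial group may be replaced by any common retract.

\begin{theorem}\label{retract}
Let $C$ be a common subgroup of the discrete groups $G$ and $H$, and suppose there are retractions $r_G\colon G\to C$ and $r_H\colon H\to C$. Then $P=G*_CH$ satisfies excision, and \eqref{eq:ses} is exact for all $k$.
\end{theorem}

\begin{proof}
Let $r\colon P\to C$ restrict to $r_G$ and $r_H$. Let $p_G\colon P\to G$ be the identity on $G$ and $j_Gr_H$ on $H$, and define $p_H$ symmetrically. Then \eqref{eq:rel} still holds. Define $e_G$, $e_H$ and $e$ as before, and replace \eqref{eq:Phi} by
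\[
(\Phi_t\rho)(g)=\rho(g)\oplus\rho(e(g)),\qquad
(\Phi_t\rho)(h)=R_t\big(\rho(e(h))\oplus\rho(h)\big)R_t^{-1}.
\]
By (i), both formulas send $\gamma\in C$ to $\rho(\gamma)\oplus\rho(\gamma)$, so they define a representation of $P$. The rest of the proofs of Proposition~\ref{rotation} and Theorem~\ref{main} applies word for word.
\end{proof}

We close with a computation in the unitary theory.

\begin{example}
For a finite group, Lawson showed that $\K$ is a wedge of copies of the connective $K$--theory spectrum $\mathbf{ku}$, one for each irreducible representation~\cite[Chapter 6.3]{Lawson-thesis}. The sign homomorphism retracts the symmetric group $S_3$ onto the subgroup generated by a transposition, so Theorem~\ref{retract} applies to $P=S_3*_{\bbZ/2}S_3$. For even $k\geq 0$, the sequence \eqref{eq:ses} reads
\[
0\longrightarrow\K_k(P)\longrightarrow\bbZ^3\oplus\bbZ^3\longrightarrow\bbZ^2\longrightarrow 0.
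\]
Hence $\K_k(P)\cong\bbZ^4$ for these $k$, and $\K_k(P)=0$ for all other $k$.
\end{example}

\end{document}
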